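\documentclass[preprint,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}
\begin{frontmatter}
\title{Small-data and generic blow-up of solutions for the improved Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the improved Boussinesq equation $u_{tt}-u_{xx}-u_{xxtt}=(u^2)_{xx}$ has smooth, compactly supported initial data of arbitrarily small energy and arbitrarily small $H^s$ norm whose solutions blow up in finite time, for every $s<3/2$. Moreover, for $1/2<s<3/2$ blow-up occurs on an open dense set of data. Thus small-data global existence fails in $H^1$, and every solitary wave is unstable by blow-up. For the nonlinearity $-|u|^{p-1}u$, $p\ge3$, generic blow-up holds for $1/2<s<1/2+2/(p-1)$, and this exponent is sharp for $p\ge5$. The singularity is produced by weak incoming waves which drive a narrow, initially small spike out of its potential well.
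\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent
This paper concerns global existence and blow-up of small solutions of the Cauchy problem for the improved Boussinesq equation
\begin{align}
&u_{tt}-u_{xx}-u_{xxtt}=(g(u))_{xx},\quad x\in\R,\quad t>0,\label{eq}\\
&u(x,0)=\varphi(x),\quad u_t(x,0)=\psi(x).\label{ini}
\end{align}
Here either $g(u)=u^2$, which we call the case $p=2$, or $g(u)=-|u|^{p-1}u$ with a real $p\ge3$. Put $f(u)=u+g(u)$. Let $B=(1-\partial_x^2)^{-1}$, which is convolution with $\frac12e^{-|x|}$, and let $D=\partial_xB^{1/2}$. The symbol of $D$ is $i\omega(\xi)$ with $\omega(\xi)=\xi/\sqrt{1+\xi^2}$, and $D^2=B-1$. Then (\ref{eq}) reads $u_{tt}=D^2f(u)$, or
\begin{equation}
u_{tt}+f(u)=F,\qquad F=Bf(u).\label{osc}
\end{equation}

Equation (\ref{eq}) is one of the basic models behind the class $u_{tt}-Lu_{xx}=B(g(u))_{xx}$ of Babaoglu, Erbay and Erkip \cite{BEE}; it corresponds to $L=B$. It is also the equation of nonlocal elasticity \cite{DEE} with the exponential kernel. For $L$ of nonnegative order, \cite{BEE} gives conditions for global existence when $G(u)=\int_0^ug$ is nonnegative, and for blow-up when the energy is negative. When $G$ takes negative values but the quadratic part of the energy controls the $L^\infty$ norm, the potential well method shows that small solutions are global \cite{EEE}. The energy of (\ref{eq}) is
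\[
\|D^{-1}u_t\|^2+\|u\|^2+2\int_\R G(u)\,dx .
\]
It is positive definite at small amplitudes, but it does not control the amplitude. This leaves the question whether small solutions of (\ref{eq}) are global.

The local theory of (\ref{eq}), and blow-up for certain data of large amplitude, can be found in \cite{Liu,CM,DEE}. Small data with additional integrability give global decaying solutions if $p>8$, by Liu \cite{Liu}, and if $p>9/2$ and $s>17/10$, by Cho and Ozawa \cite{CO}. For the sign $G\ge0$, Maul\'en and Mu\~noz \cite{MM} treat all powers under an assumed uniform $H^1$ bound. The stability of solitary waves is a related problem. Smereka \cite{Sm} observed that the variational method does not apply, and Pego and Weinstein \cite{PW} proved convective linear stability of small waves. To our knowledge, neither global existence nor blow-up was known for small finite-energy data when $p=2$ or $p=3$.

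We work in the spaces of data
\[
\cX_0^s=H^s\times H^s\ \supset\ \cX_1^s=H^s\times DH^s\ \supset\ \cX_2^s=DH^s\times D^2H^s,
\]
where $D^kH^s=\partial_x^kH^{s+k}$ is normed by $\|D^{-k}\cdot\|_s$. The space $\cX_1^s$ consists of the $H^s$ data of finite energy. Let
\[
s_2=\frac32,\qquad s_p=\frac12+\frac2{p-1}\quad(p\ge3).
\]
Our main result, Theorem \ref{main}, states that \emph{for $1/2<s<s_p$, the solution blows up in finite time for an open dense set of data in each of these three spaces}. In particular, there are blow-up data arbitrarily close to zero and to each solitary wave. For $p\ge5$, small data in $\cX_2^{s_p}$ give global solutions (Theorem \ref{global}), so $s_p$ is then the exact threshold.

The mechanism is visible in (\ref{osc}). Each point carries an oscillator $y''+f(y)=F$ with a potential well of finite depth. A narrow spike contributes little to $F$, so its oscillators respond to the surrounding field almost without affecting it. Their frequencies lie in $(0,1)$, as do those of the linear waves. A resonant force of size $1/T$, acting for a time $T$, changes the energy of an oscillator by an amount of order one, while the wave carrying this force has energy of order $1/T$. We send in a sequence of such waves, each of which doubles the amplitude of the spike. Their phases, and the final passage over the saddle point, are fixed by a topological argument.

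Pumping an oscillator in phase with its velocity is a familiar idea in control theory \cite{AF} and in autoresonance \cite{FF}. The reduction of concentrated solutions to ordinary differential equations is used for norm inflation in \cite{CCT}, and the oscillator behaviour of (\ref{eq}) at short wavelengths underlies the instability of periodic waves in \cite{BHW}. We also use a normal form in the sense of Shatah \cite{Sh}.

Section 2 contains estimates for the linearized equation, and Section 3 the global existence theorem. Section 4 gives a blow-up criterion which is stable under perturbations. In Section 5 we construct a family of small data, and in Section 6 we reduce their evolution to a forced oscillator. The main theorem is proved in Section 7.

We write $\|\cdot\|$, $\|\cdot\|_s$, $\|\cdot\|_\infty$ for the norms of $L^2$, $H^s$, $L^\infty$, and $\jb\xi=(1+\xi^2)^{1/2}$. The projections $P_{\le N}$, $P_{>N}$ are sharp cutoffs in $|\xi|$, and $C_0$ is the space of continuous functions vanishing at infinity. Throughout,
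\[
q=\max\Big(1,\frac{p-1}2\Big),\quad r=\max(4,2q),\quad \sigma=\frac12+\frac2r,\quad\text{so that}\quad s_p=\frac12+\frac1q .
\]
Equation (\ref{osc}) is an ordinary differential equation in $C_0$. Its maximal time $T_{\max}$ is finite only if $\|u(t)\|_\infty$ is unbounded, and this is what we mean by blow-up. For $1/2<s<2$, regularity $H^s$ persists up to $T_{\max}$ \cite{CM,DEE}.

\section{Estimates for the Linearized Equation}
\noindent
The first lemma is proved by the method of Kenig, Ponce and Vega \cite{KPV}.

\begin{lemma}\label{lin}
The free waves $y=e^{\pm tD}y_0$ satisfy
\begin{gather}
\sup_x\|y(x,\cdot)\|_{L^2_t}\lesssim\|y_0\|_{3/2},\label{smooth}\\
\|Dy\|_{L^r_tL^\infty_x}\lesssim\|y_0\|_\sigma,\label{str}\\
\||D|^{1/4}y\|_{L^4_tL^\infty_x}+\|y\|_{L^6_tL^\infty_x}+\sup_x\|y(x,\cdot)\|_{L^4_t}\lesssim\|y_0\|_1.\label{str2}
\end{gather}
\end{lemma}
\begin{proof}
We have $\omega'=\jb\xi^{-3}$ and $\omega''=-3\xi\jb\xi^{-5}$. The substitution $\tau=\omega(\xi)$ and Plancherel's theorem give (\ref{smooth}).

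Let $b(\xi)$ be $\omega^2\jb\xi^{-2\sigma}$, $|\omega|^{1/2}\jb\xi^{-2}$ or $\jb\xi^{-2}$. By van der Corput's lemma, the smooth dyadic piece $|\xi|\sim\lambda$ of $\int e^{i(x\xi+t\omega)}b\,d\xi$ is bounded by
\[
C\lambda b(\lambda)\big(1+|t|\min(\lambda^3,\lambda^{-2})\big)^{-1/2}.
\]
Integration by parts improves the exponent to $-1$, unless $\lambda\gtrsim1$ and $|x/t|\sim\lambda^{-3}$, or $\lambda\lesssim1$ and $|1+x/t|\sim\lambda^2$. This excludes only a bounded number of dyadic $\lambda$. Summation gives the bounds $|t|^{-2/r}$, $|t|^{-1/2}$ and $|t|^{-1/3}$, respectively. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality yield the three mixed norm estimates. The last term in (\ref{str2}) is controlled by the first for $|\xi|>1$, and by (\ref{smooth}) and Sobolev embedding for $|\xi|\le1$.
\end{proof}

For $1\le N\le\infty$ let $H_{[N]}$ be the space with norm
\[
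\|y\|_{[N]}=\|\min(\jb\xi,N)^\sigma\widehat y\|\sim\inf_{y=y_1+y_2}\big(\|y_1\|_\sigma+N^\sigma\|y_2\|\big).
\]
Thus $H_{[1]}=L^2$ and $H_{[\infty]}=H^\sigma$. Splitting $y$ with a smooth cutoff at frequency $N$ gives
\begin{equation}
\|zy\|_{[N]}\lesssim\|z\|_\sigma\|y\|_{[N]},\qquad \|g(y)\|_{[N]}\lesssim\|y\|_\infty^{p-1}\|y\|_{[N]}.\label{prod}
\end{equation}
The first inequality also holds for any bilinear multiplier with bounded symbol, since the norms depend only on the modulus of the Fourier transform.

We use the atomic $U^2$ norm; see \cite{HHK}. An atom is a finite sum $\sum_i1_{[\tau_i,\tau_{i+1})}(t)e^{\pm tD}y_i$ over disjoint intervals with $\sum\|y_i\|_{[N]}^2\le1$. The norm $\tn{y}_N$ is the infimum of $\sum|c_k|$ over all representations of $y$, on the time interval considered, as a series of atoms with coefficients $c_k$. For a pair $Y=(Y_+,Y_-)$ we add the norms taken with the corresponding signs. We omit the subscript when $N=\infty$, and we put
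\[
\cL Y=D(Y_+-Y_-).
\]
A linear or multilinear estimate for free waves in $L^b_t$, $b\ge2$, with values in a Banach space, remains true with these norms on the right. Indeed, for atoms it follows by summing $b$-th powers over the intervals. We also use the standard bound
\begin{equation}
\tn{\textstyle\int_0^te^{\pm(t-\tau)D}z(\tau)d\tau}_N\lesssim\|z\|_{L^1_tH_{[N]}}.\label{duh}
\end{equation}
A localized source obeys a better bound.

\begin{lemma}\label{source}
Let $|\zeta|\le b$, and let $\zeta$ be supported in $[-\delta,\delta]\times J$, where $J\subset[0,\infty)$ is an interval of length at most $T$, $T\ge2$. Then
\[
\tn{\textstyle\int_0^te^{\pm(t-\tau)D}B\zeta\,d\tau}_N\lesssim\delta b\,T^{1/2}\min(N,T^{1/2})^{2/r}\log T.
\]
\end{lemma}
\begin{proof}
Let $M=\min(N,T^{1/2})$ and $z(t)=\int_0^te^{\mp\tau D}B\zeta\,d\tau$. For $t,t'\in J$,
\[
\|z(t')-z(t)\|_{[N]}\lesssim\delta b\min\big(|t'-t|,\ M^{2/r}|t'-t|^{1/2}\big).
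\]
The first bound follows from $|\widehat{B\zeta}|\lesssim\delta b\jb\xi^{-2}$. For the second, use Minkowski's inequality in the position of the source, substitute $\tau=\omega(\xi)$, and apply Plancherel's theorem. The resulting weight is $\min(\jb\xi,N)^{2\sigma}\jb\xi^{-1}\le N^{4/r}$. If $N>M$, do this only for $|\xi|\le M$; the other frequencies contribute at most $C\delta b|t'-t|M^{\sigma-3/2}$, which suffices.

Let $z_k$ be the step function obtained by sampling $z$ on $2^k$ equal subintervals of $J$. Then $e^{\pm tD}(z_{k+1}-z_k)$ is an atom times $C\delta b\min(2^{-k/2}T,M^{2/r}T^{1/2})$. We sum over $k$ and note that $z$ is constant on each side of $J$.
\end{proof}

For the rest of this section $p=2$, so that $\sigma=1$. For pairs $Y,Z$ and signs $\kappa,\kappa_1,\kappa_2$, write $\xi=\xi_1+\xi_2$ and define
\begin{gather*}
\widehat{\Gamma_\kappa(Y,Z)}(\xi)=\frac1{2\pi}\sum_{\kappa_1,\kappa_2}\int\gamma\,\widehat Y_{\kappa_1}(\xi_1)\widehat Z_{\kappa_2}(\xi_2)\,d\xi_1,\\
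\gamma=\frac{\kappa\kappa_1\kappa_2\,\omega(\xi)\omega(\xi_1)\omega(\xi_2)}{2\big(\kappa\omega(\xi)-\kappa_1\omega(\xi_1)-\kappa_2\omega(\xi_2)\big)},\qquad\Gamma=\Gamma_++\Gamma_-.
\end{gather*}
These forms are real and symmetric. If $Z_\pm=(\partial_t\mp D)Y_\pm$, then
\begin{equation}
(\partial_t\mp D)\Gamma_\pm(Y,Y)=\pm\tfrac12D(\cL Y)^2+2\Gamma_\pm(Y,Z).\label{nf}
\end{equation}

\begin{lemma}\label{multi}
The symbol $\gamma$ is bounded, and
\begin{gather*}
\sup_x\|\Gamma(Y,Y)(x,\cdot)\|_{L^2_t}\lesssim\tn Y^2,\qquad
\|\Gamma(Y,Y)^2\|_{L^2_tH_{[N]}}\lesssim\tn Y^3\tn Y_N,\\
\|\cL Y\cdot\Gamma(Y,Y)\|_{L^2_tH_{[N]}}\lesssim\tn Y^2\tn Y_N.
\end{gather*}
\end{lemma}
\begin{proof}
The moduli of $\xi,\xi_1,\xi_2$ have the form $b,c,b+c$. For all signs, the modulus of the denominator is at least
\[
\omega(b)+\omega(c)-\omega(b+c)=-\int_0^b\!\!\int_0^c\omega''(x+y)\,dy\,dx\gtrsim\omega(b)\omega(c)\omega(b+c),
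\]
as one sees by restricting the integral to $x,y\le1$. Hence $\gamma$ is bounded.

In the last two estimates, split the symbol according to the order of the moduli of the input frequencies, and move the weight to the largest one. It then suffices to treat free waves. By Plancherel's theorem we may replace their Fourier transforms by the moduli, and the symbols by majorants. The first estimate now follows from the $L^4_t$ bound in (\ref{str2}). For the second, put the highest frequency in $L^\infty_tL^2_x$ and the others in $L^6_tL^\infty_x$.

For the third, label the frequencies so that $|\xi_1|\ge|\xi_2|\ge|\xi_3|$. The symbol is $O(|\omega(\xi_1)|)$. Where $|\xi_3|\ge\frac12\min(|\xi_1|,1)$, it is $O(|\omega(\xi_2)\omega(\xi_3)|^{1/4})$, and we use the $L^4_tL^\infty_x$ bound twice. In the remaining region we put the second wave in $L^\infty_{t,x}$. There, the Jacobian of
$(\xi_1,\xi_3)\mapsto(\xi_1+\xi_3,\pm\omega(\xi_1)\pm\omega(\xi_3))$
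has modulus at least $\omega'(\xi_3)-\omega'(\xi_1)\gtrsim\omega(\xi_1)^2$. This map is injective, because the admissible $\xi_3$ form an interval when $\xi_1+\xi_3$ is fixed. Plancherel's theorem therefore bounds the $L^2_{t,x}$ norm of the interaction of the first and third waves, including the factor $\omega(\xi_1)$, by the product of their $L^2$ norms.
\end{proof}

\section{Global Existence for Small Data}

\begin{theorem}\label{global}
Assume that $p\ge5$ and $s\ge s_p$. If $(\varphi,\psi)$ is sufficiently small in $\cX_2^s$, then the solution of (\ref{eq})--(\ref{ini}) is global and bounded in $H^{s_p}$.
\end{theorem}
\begin{proof}
Here $r=p-1$ and $\sigma=s_p$. The solution is $u=\cL Y$, where
\[
(\partial_t\mp D)Y_\pm=\tfrac12g(u),\qquad Y_\pm(0)=\tfrac12(D^{-2}\psi\pm D^{-1}\varphi).
\]
Let $b(t)=\|g(u)\|_{L^1([0,t];H^\sigma)}$. By (\ref{duh}), $\tn Y\lesssim\|Y(0)\|_\sigma+b(t)$ on $[0,t]$. By (\ref{prod}) and (\ref{str}), $b(t)\lesssim(\|Y(0)\|_\sigma+b(t))^p$. Since $b$ is continuous and $b(0)=0$, it stays small. So do $\|u\|_\sigma$ and $\|u\|_\infty$.
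\end{proof}

\section{A Stable Blow-up Criterion}
\noindent
For a solution with data in $C_0\times C_0$, put
\[
m(t)=\sup_x\,(-u(x,t))\quad(p=2),\qquad m(t)=\|u(t)\|_\infty\quad(p\ge3).
\]
The function $m$ is locally semiconvex, and $m'$ will denote its right derivative. Comparing second differences at a point where the supremum is attained gives, wherever $m>0$ and in the sense of measures,
\begin{equation}
m''\ge m^p-m-\|F\|_\infty.\label{mineq}
\end{equation}
We say that condition $(\mathrm C_\theta)$ holds at time $t$ if $m\ge1/\theta$, $m'\ge0$, and there is a set $E$ of measure at most $\theta^2$ such that
\begin{align*}
|u|\le\theta m,\quad|u_t|&\le\theta(m+m')\quad\text{outside }E,\\
u\le\theta m,\quad u_t&\le\theta(m+m')\quad\text{on }E\quad\text{(required only if }p=2).
\end{align*}

\begin{lemma}\label{crit}
Suppose that $(\mathrm C_\theta)$ holds at $t_0$ with $\theta\le1/100$. Then $T_{\max}<t_0+1$, $m(t)\to\infty$ as $t\to T_{\max}$, and $(\mathrm C_{2\theta})$ holds on $[t_0,T_{\max})$.
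\end{lemma}
\begin{proof}
Consider an interval starting at $t_0$, of length at most one, on which $m\ge50$ and the bounds on $u$ hold with $3\theta$ and the same $E$. There $\|u\|_\infty=m$, so $|f(u)|\le2m^p$ on $E$. Outside $E$ we have $|f(u)|\le(3\theta/50+9\theta^2)m^p$. Hence $\|F\|_\infty\le\theta m^p/4$, and (\ref{mineq}) gives $m''\ge m^p/2$. In particular, $m$ increases.

It follows that $|u_{tt}|\le\theta m^p/2\le\theta m''$ outside $E$. If $p=2$, then also $u_{tt}\le\frac14+F\le\theta m''$ on $E$. Integrating, we find outside $E$
\[
|u_t|\le\theta\big(m(t_0)+m'\big),\qquad|u|\le\theta m+\theta m(t_0)(t-t_0)\le2\theta m,
\]
with the same one-sided bounds on $E$ if $p=2$. So the assumed bounds persist. Finally, $m'^2\ge(m^3-m(t_0)^3)/3$ and $m(t_0)\ge100$ force blow-up before $t_0+1$.
\end{proof}

Let $\cB$ be the set of data whose solution satisfies $(\mathrm C_{1/400})$ at some time.

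\begin{lemma}\label{stable}
Let $d\in C_0\times C_0$ generate a global solution, and let $\tilde d\in\cB$. If $x_0$ is large, then all data sufficiently close to $d+\tilde d(\cdot-x_0)$ in $C_0\times C_0$ lead to blow-up.
\end{lemma}
\begin{proof}
Let $u,\tilde u$ be the two solutions. Take $x_k\to\infty$ and data $d_k$ with $d_k-d-\tilde d(\cdot-x_k)\to0$. It suffices to show that their solutions $u_k$ blow up for large $k$. Put $\tilde u_k=\tilde u(\cdot-x_k)$. On compact subintervals of $[0,T_{\max}(\tilde d))$ we have $f(u+\tilde u_k)-f(u)-f(\tilde u_k)\to0$ uniformly. As $D^2$ is bounded on $C_0$, Gronwall's lemma gives $u_k-u-\tilde u_k\to0$ there, uniformly with two time derivatives.

Choose $t_1<T_{\max}(\tilde d)$ at which $\tilde m$ is differentiable and exceeds $1000$ times the supremum of $|u|+|u_t|$ over $\R\times[0,T_{\max}(\tilde d)]$. Near $t_1$ the functions $m_k$ are uniformly semiconvex and converge uniformly to $\tilde m$. Hence $m_k'(t_1)\to\tilde m'(t_1)>0$. Since $\tilde u$ satisfies $(\mathrm C_{1/200})$ at $t_1$, the solution $u_k$ satisfies $(\mathrm C_{1/100})$ for large $k$.
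\end{proof}

\section{Weak Waves Coupled to a Narrow Spike}
\noindent
We begin with the unforced oscillator $X'=\bff(X)$, where $\bff(X)=(X_2,-f(X_1))$. Put
\[
U(y)=\int_0^yf,\qquad e(X)=\tfrac12X_2^2+U(X_1),\qquad e_*=U(-1).
\]
The potential well is $\cW=\{e<e_*,\ |X_1|<1\}$. On $\overline\cW$ we use the amplitude $\alpha=\sqrt{2e}$. Nonzero orbits in $\cW$ are periodic, with an angular frequency $\Omega(\alpha)$. Let $y_*$ be the solution on $\partial\cW$ with $y_*(0)=0$ and $y_*'(0)<0$. It decreases to $-1$ for $t>0$.

Let $\mathcal T$ be the identity if $p\ge3$. If $p=2$, let
\[
\mathcal T(X)=\big(X_1+\tfrac13X_1^2+\tfrac23X_2^2,\ X_2-\tfrac23X_1X_2\big).
\]
Direct calculation shows that, near the origin, $\mathcal T$ transforms $\bff$ into
\begin{equation}
(X_2,-X_1)+O(|X|^{2q+1}),\label{poinc}
\end{equation}
where the remainder has derivative $O(|X|^{2q})$. The classical formula for the frequency shift is
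\begin{equation}
\Omega(\alpha)=1-(c_p+o(1))\alpha^{2q}\quad(\alpha\to0).\label{shift}
\end{equation}
Here $c_2=5/12$, and for $p\ge3$ the constant $c_p$ is the mean of $|\cos|^{p+1}$.

\begin{lemma}\label{filter}
For each small $a_*>0$ there is a Fourier multiplier $\Pi$ in time, with real, even, smooth symbol compactly supported in $0<|\tau|<1$, such that $\Pi X_2\not\equiv0$ for every nonconstant orbit in $\overline\cW$ with $\alpha\ge a_*/2$.
\end{lemma}
\begin{proof}
For a periodic orbit $(y,y')$, Wirtinger's inequality over a period gives
\[
\Omega^2\int y'^2\le\int y''^2=\int f'(y)y'^2<\int y'^2.
\]
The last step is clear for $p\ge3$. For $p=2$ it holds because $\int yy'^2dt=2\int y\sqrt{2e-2U(y)}\,dy$ and $U(-y)<U(y)$ for $y>0$. Thus $\Omega<1$. The first harmonic of $y'$ is nonzero, since $y'$ has the sign of $\sin\Omega t$ after a time shift.

On the boundary orbits $y'$ decays exponentially, so its Fourier transform is analytic. Hence no nonzero symbol annihilates it. Fix such a symbol. By continuity, it does not annihilate the velocity on nearby orbits either. The remaining orbits have frequencies in a compact subset of $(0,1)$, and we enlarge the set where the symbol is nonzero so that it contains them.
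\end{proof}

\medskip\noindent\emph{Parameters.}
Fix $1/2<s<s_p$ and $\nu>0$ with $\nu(2s-1)<q(s_p-s)$. Large constants $R,C_2$ and then a small constant $a_*$ will be fixed below. The integer $n$ tends to infinity. For $0\le j\le n$ put
\begin{gather*}
a_j=2^{j-n}a_*,\qquad N_j=a_j^{-q},\qquad K=a_0^{-\nu},\qquad\eta=K^{-1/r},\qquad\delta=N_0^{-1}K^{-2},\\
\eps=a_0N_0^{2/r}K^{-1/2},\qquad K_j=\eps^{-2}a_j^2N_j^{4/r},\qquad T_j=K_jN_j^2,\qquad\eps_j=\eta\eps K_j^{1/r}.
\end{gather*}
At stage $j$ a spike of width $\delta$ and amplitude about $a_j$ will be driven for a time $T_j$ by a wave of frequency about $N_j$.

The sequences $K_j,\eps_j$ are nondecreasing, while $N_jK_j$ and $T_j$ are nonincreasing. The definitions give
\begin{gather}
K\le K_j\le\eps^{-2},\quad\eps\le\eps_j\le\eta\eps^{1/2},\quad\delta N_jK_j\le K^{-1},\quad N_j^{-2/r}\eps_j\le\eta a_j,\label{par1}\\
\delta a_jT_j^{1/2}N_j^{2/r}\le\eps/K,\qquad T_j^{1-2/r}\eps_j^2=\eta^2a_j^2N_j^2,\qquad T_j^{1-2q/r}\eps_j^{2q}\le\eta^2.\label{par2}
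\end{gather}
From now on, constants and $o(1)$ terms are uniform in $j$, $x$ and the controls introduced below. We write $b\la b'$ if $b\le Cn^Cb'$. Since $\eta$ and $\eps$ decay exponentially in $n$, any quantity $\la\eta$ is $o(1)$.

Let $t_0=0$ and $t_{j+1}=t_j+T_j$ for $j<n$. For the last stage put
\[
S=n^2\eps^{-2},\qquad t_*=t_n+2S,\qquad t_{n+1}=t_n+3S.
\]
Let $J_j=[t_j,t_{j+1}]$, and let $J_j'$ be its middle third. Note that $|J_n|\la T_n$.

\medskip\noindent\emph{The incoming wave.}
By (\ref{shift}) there is $\chi_1\in C_c^\infty(0,\infty)$, independent of the small constant $a_*$, such that the time multiplier $\Pi_j$ with symbol $\chi_1(N_j^2(1-|\tau|))$ fixes $e^{\pm i\Omega(\alpha)t}$ for $a_j/2\le\alpha\le4a_j$. Its kernel is $O(N_j^{-2}\jb{t/N_j^2}^{-k})$ for every $k$.

A \emph{control} consists of $\lambda\in[0,1]$ and real functions $G_j\in C(J_j)$, extended by zero, with $|G_j|\le4$ for $j<n$ and $|G_n|\le2R^p$. It determines the force $h=\sum_{j=0}^nh_j$ by
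\begin{align*}
h_j&=100\,a_jT_j^{-1}\Pi_j(1_{J_j'}G_j)\quad(j<n),\\
h_n&=\Pi(A_\lambda\Pi G_n)+n^4\eps\,k_*(t-t_*),
\end{align*}
where
\[
A_\lambda=n^3\eps\jb{t-t_*}^{-1/2}1_{[\tau_\lambda,t_*]},\qquad\tau_\lambda=t_n+\eps^{-1}+\lambda S,\qquad k_*=\Pi^2y_*'.
\]
Define $\widehat{Y^0}(\xi)=\widehat h(\omega(\xi))/(i\xi)$, $Y^{\rm in}=(e^{tD}Y^0,0)$ and $V(t)=\cL Y^{\rm in}(0,t)$. The substitution $\tau=\omega(\xi)$ shows that $\widehat V=\widehat h/(1-\tau^2)$. It also shows that, for $j<n$, the squared $H^\sigma$ norm of the contribution of $h_j$ to $Y^0$ is at most $CN_j^{2\sigma+1}a_j^2/T_j=C\eps^2$. Since $\|h_n\|_{L^2}\la\eps$, we obtain
\begin{equation}
V''+V=h,\qquad\|Y^0\|_\sigma\la\eps,\qquad|\xi|\lesssim N_0\ \text{ on }\operatorname{supp}\widehat{Y^0}.\label{inc}
\end{equation}
On $[0,t_{n+1}]\setminus J_j$, the function $h_j$ and its contributions to $V,V'$ are $O(a_0^k)$ for every $k$, by the decay of the kernels. Consequently, for $j<n$,
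\begin{equation}
|V|+|V'|\lesssim a_j/K_j\ \text{ on }J_j,\qquad\int_0^{t_{j+1}}|h|\,dt\le C_1a_j,\label{hsize}
\end{equation}
where $C_1$ depends only on $\chi_1$.

\medskip\noindent\emph{The solution.}
Let $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$, and let $I=[-\delta,\delta]$. We seek $u=v+\zeta$, with $\zeta$ supported in $I$, from the system
\begin{equation}\label{sys}
\begin{aligned}
&\zeta_{tt}=f(v)-f(v+\zeta),\qquad\zeta(x,0)=a_0\chi(x/\delta),\quad\zeta_t(x,0)=0,\\
&(\partial_t\mp D)Y_\pm=Z_\pm:=\cN_\pm-\tfrac12B\zeta,\qquad Y(0)=(Y^0,0),\\
&v=v_++v_--B\zeta,\qquad v_\pm=\pm DY_\pm+\Gamma_\pm(Y,Y)+\rho_\pm.
\end{aligned}
\end{equation}
If $p\ge3$, we set $\Gamma_\pm=\rho_\pm=0$ and $\cN_\pm=\frac12g(v)$. If $p=2$, we put $\mu=T_0^{-1/2}$ and require
\begin{equation}\label{sys2}
\begin{aligned}
&\cN_\pm=\tfrac12\big(v^2-(\cL Y)^2\big)\mp2D^{-1}P_{>\mu}\Gamma_\pm(Y,Z),\\
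&(\partial_t\mp D)\rho_\pm=-2P_{\le\mu}\Gamma_\pm(Y,Z),\qquad\rho_\pm(0)=-P_{\le\mu}\Gamma_\pm(Y(0),Y(0)).
\end{aligned}
\end{equation}
In this case $a_jN_j=1$ and $\mu^{-1/2}\eps=\eta$. The Cauchy--Schwarz inequality for $|\xi|\le1$ and (\ref{prod}) for $|\xi|>1$ give
\begin{equation}
\|D^{-1}P_{>\mu}\Gamma_\pm(Y,\cN)\|_{[N]}\lesssim\big(\mu^{-1/2}\|Y\|+\|Y\|_1\big)\|\cN\|_{[N]}.\label{impl}
\end{equation}
So the first line of (\ref{sys2}) determines $\cN$ as long as the factor in parentheses is small. The system is then an ordinary differential equation for $Y\in H^\sigma$, $\widehat\rho_\pm\in L^\infty(-\mu,\mu)$, and continuous $\zeta,\zeta_t$ supported in $I$.

In both cases, using (\ref{nf}) if $p=2$, we have $(\partial_t\mp D)v_\pm=\pm\frac12D(g(v)-B\zeta)$. Hence
\begin{equation}
(v+B\zeta)_t=D(v_+-v_-),\qquad(v+B\zeta)_{tt}=D^2f(v).\label{vt}
\end{equation}
Therefore $u=v+\zeta=(v+B\zeta)-D^2\zeta$ solves $u_{tt}=D^2f(u)$. Its initial data satisfy
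\begin{equation}
\|(\varphi,\psi)\|_{\cX_2^s}=o(1).\label{small}
\end{equation}
Indeed, $\|Y^0\|_s\la\eps+N_0^{s-s_p}K^{-1/2}$ by (\ref{inc}), and $\|\zeta(0)\|_s\lesssim N_0^{s-s_p}K^{2s-1}\to0$ by the choice of $\nu$. For $p=2$, the remaining terms $P_{>\mu}\Gamma_\pm$ contribute at most $C(\mu^{-1/2}\|Y^0\|^2+\|Y^0\|_s^2)$.

We estimate the solution under the hypothesis
\begin{equation}
|(\zeta,\zeta_t)|\le C_2a_j\ \text{ on }J_j\ \ (j<n),\qquad|(\zeta,\zeta_t)|\le4R^p\ \text{ on }J_n.\tag{H}
\end{equation}
Until (H) is verified, all time intervals are cut off at the first time it fails.

\begin{lemma}\label{field}
For large $n$, the solution of the system exists as long as (H) holds. Put $Q=v-\cL Y$. On $J_j$, $0\le j\le n$, we have
\begin{gather}
\tn Y\la\eps_j,\qquad\tn{Y-Y^{\rm in}}_{N_j}\la\eta\eps,\label{Yb}\\
\|v_\pm\|_\sigma+\|v\|_\sigma\la\eps_j,\qquad\|v\|_{[N_j]}\la\eps,\qquad\sup_x\|Q(x,\cdot)\|_{L^2_t}\la\eta^2a_jK_j^{-1/2}.\label{vb}
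\end{gather}
If $p\ge3$, then also $\|v\|_{L^r_tL^\infty_x}\la\eps_j$.
\end{lemma}
\begin{proof}
We make the bootstrap assumption that, up to the current time,
\begin{equation}
\|\cN\|_{L^1(J_i;H^\sigma)}\le\eta\eps_i,\qquad\|\cN\|_{L^1(J_i;H_{[N_i]})}\le\eta\eps\qquad(i\le j).\label{boot}
\end{equation}
By Lemma \ref{source} and (\ref{par2}), the source $1_{J_i}B\zeta$ contributes $\la\eps/K$ to $\tn Y_{N_i}$ and $\la\eps K_i^{1/r}/K\le\eps_i$ to $\tn Y$. Since $N_j\le N_i$ and $\eps_i\le\eps_j$, summation over $i$ and (\ref{duh}) give (\ref{Yb}).

Let $(N,b)$ be either $(\infty,\eps_j)$ or $(N_j,\eps)$, so that $\tn Y_N\la b$. It suffices to prove the other assertions together with
\begin{equation}
\|\cN\|_{L^1(J_j;H_{[N]})}\la\eta^2b,\label{impr}
\end{equation}
which improves (\ref{boot}). Note that $\|B\zeta\|_1\lesssim\delta a_j$ and $\delta a_jT_j^{1/2}\le K^{-1}a_jK_j^{-1/2}\le\eps/K$.

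If $p\ge3$, then $Q=-B\zeta$, and the bounds on $v$ and $Q$ follow from (\ref{Yb}) and (\ref{str}). By (\ref{prod}) and H\"older's inequality, the left side of (\ref{impr}) is $\la T_j^{1-2q/r}\eps_j^{2q}b\le\eta^2b$.

Let $p=2$, and regard $B\zeta$ as a pair with equal components. For $|\xi|\le1$, the Fourier transform of $\Gamma_\pm(Y,B\zeta)$ is a sum of terms
\[
\frac1{2\pi}\int_I\zeta(y,t)e^{-i\xi y}\int\gamma\,\jb{\xi-\xi_1}^{-2}e^{i\xi_1y}\,\widehat Y_{\kappa_1}(\xi_1,t)\,d\xi_1\,dy.
\]
By (\ref{smooth}), the inner integral has $L^2_t$ norm $\lesssim\tn Y_1\la\eps$. Hence
\begin{equation}
T_i^{1/2}\sup_{|\xi|\le1}\big\|\widehat{\Gamma_\pm(Y,B\zeta)}(\xi,\cdot)\big\|_{L^2(J_i)}\la\delta a_iT_i^{1/2}\eps\le\eps^2/K.\label{low}
\end{equation}
Also $|\widehat{\Gamma_\pm(Y,\cN)}|\lesssim\|Y\|\|\cN\|$. Thus (\ref{sys2}) gives $|\widehat\rho_\pm|\la\eps^2$, and so
\[
\|\widehat\rho_\pm\|_{L^1}+\|B\zeta\|_1\la\mu\eps^2+\delta a_j\lesssim\eta^2/T_j.
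\]
Since $Q=\Gamma(Y,Y)+\rho_++\rho_--B\zeta$ and $\eps_j^2=\eta^2T_j^{-1/2}$, Lemma \ref{multi} and (\ref{prod}) now give (\ref{vb}).

Multiplication by $\rho_\pm$ or $B\zeta$ has norm $\la\eta^2/T_j$ on $H_{[N]}$. We expand $v^2-(\cL Y)^2=Q(2\cL Y+Q)$ and apply Lemma \ref{multi} to the terms without these factors. This yields
\[
\|v^2-(\cL Y)^2\|_{L^1(J_j;H_{[N]})}\la(T_j^{1/2}\eps_j^2+\eta^2)b\lesssim\eta^2b.
\]
In the same norm, $D^{-1}P_{>\mu}\Gamma_\pm(Y,B\zeta)$ is $\la\mu^{-1/2}\eps^2/K+\eta^2b\lesssim\eta^2b$, by (\ref{low}) for $|\xi|\le1$ and (\ref{prod}) for $|\xi|>1$. Finally, the factor in (\ref{impl}) is $\la\eta$, so that term is absorbed. This proves (\ref{impr}). The bounds obtained also allow the solution to be continued.
\end{proof}

\section{Reduction to a Forced Oscillator}
\noindent
We show that the spike feels only the force $h$, up to errors which are small relative to the effect of $h$.

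\begin{lemma}\label{red}
Assume (H), and let $j<n$ and $x\in I$. There is a curve $X$ on $J_j$ such that
\[
|X-(\zeta,\zeta_t)(x,\cdot)|\la\eta a_j,\qquad\|X'-\bff(X)-(0,h)\|_{L^1(J_j)}\la\eta a_j.
\]
\end{lemma}
\begin{proof}
Write $a,N,T$ for $a_j,N_j,T_j$. Call a function \emph{negligible} if its $L^1(J_j)$ norm is $\la\eta a$, and let $\simeq$ denote equality up to negligible terms.

Put $Y^\sharp=Y-Y^{\rm in}(\cdot-x)$. Since $\delta N_0\le\eta$, (\ref{inc}) and (\ref{Yb}) give $\tn{Y^\sharp}\la\eps_j$ and $\tn{Y^\sharp}_N\la\eta\eps$. The functions $Y^{(k)}=D^kY^\sharp_++(-D)^kY^\sharp_-$ satisfy
\begin{equation}
\partial_tY^{(k)}=Y^{(k+1)}+D^kZ_++(-D)^kZ_-,\qquad Y^{(3)}=(B-1)Y^{(1)}.\label{chain}
\end{equation}
Evaluating at the point $x$, define
\[
W=(V,V')+P_{>N}(Y^{(1)},Y^{(2)}),\qquad w=P_{\le N}Y^{(1)},\qquad\text{so that}\quad v=W_1+w+Q.
\]
Recall that $\eps=aN^{\sigma-1/2}K_j^{-1/2}$ and $T^{1/2}=NK_j^{1/2}$. By (\ref{smooth}) and (\ref{vb}),
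\begin{equation}
\|w\|_{L^2}\la N^{3/2-\sigma}\eta\eps=\eta aNK_j^{-1/2},\quad\|w\|_{L^1}\la\eta aN^2,\quad\|Q\|_{L^1}\la\eta^2aN.\label{wb}
\end{equation}
By Sobolev embedding, (\ref{str}), (\ref{hsize}), (\ref{vb}) and (\ref{par1})--(\ref{par2}),
\begin{equation}
|W|\la\eta a,\qquad\int_{J_j}(|W|^2+v^2)\,dt\la\eta^2a^2N^2.\label{Wb}
\end{equation}
We claim that
\begin{equation}
W'\simeq(W_2,-W_1+h).\label{Weq}
\end{equation}
By (\ref{chain}) there are three errors. The part of $\cN$ with $|\xi|>N$ contributes $\la N^{-2/r}\eps_j$ in $L^1$, by (\ref{boot}). That of $B\zeta$ contributes $\lesssim T\delta a/N\le a/K$. By (\ref{smooth}), $P_{>N}BY^{(1)}$ contributes $\la T^{1/2}N^{-1/2-\sigma}\eta\eps=\eta a$. All three are negligible.

\emph{The case $p\ge3$.} Take $X=(\zeta,\zeta_t)+W$. By (\ref{Weq}), the only term to be checked is $g(\zeta+W_1)-g(\zeta+v)+g(v)$. We use
\[
|g(\zeta+y)-g(\zeta)-g(y)-g'(\zeta)y|\lesssim|\zeta|^{p-2}y^2+|\zeta||y|^{p-1}
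\]
with $y=v$ and $y=W_1$. The term is then bounded by a constant times
\[
a^{p-1}|w+Q|+a^{p-2}(v^2+|W|^2)+a|v|^{p-1}.
\]
This is negligible by (\ref{wb}) and (\ref{Wb}), because $a^{p-1}N^2=1$ and $\int|v|^{p-1}\la T^{1-2q/r}\eps_j^{2q}\le\eta^2$.

\emph{The case $p=2$.} Now $aN=1$ and $\zeta_{tt}=-f(\zeta)-2v\zeta$. We first remove $w\zeta$. Let $\Phi_k=-4(4+D^2)^{-1}P_{\le N}Y^{(k)}$, evaluated at $x$, for $0\le k\le3$. These functions obey the bounds for $w$ in (\ref{wb}), and $|\Phi_k|\la\eps_j\le\eta$. By (\ref{chain}),
\[
\Phi_3=-4\Phi_1-4w,\qquad\|\Phi_k'-\Phi_{k+1}\|_{L^1}\lesssim\|Z\|_{L^1_tH^1}\la\eps_j+\delta aT\lesssim\eta\quad(k\le2).
\]
Define
\[
z_1=\zeta+\Phi_0\zeta_t-\tfrac12\Phi_1\zeta,\qquad z_2=\zeta_t-\Phi_0f(\zeta)+\tfrac12\Phi_1\zeta_t-\tfrac12\Phi_2\zeta.
\]
Terms of size $a|\Phi_k'-\Phi_{k+1}|$ or $a(|\Phi|^2+v^2+|W|^2)$ are negligible. Differentiation therefore gives
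\[
z_1'\simeq z_2,\qquad z_2'\simeq-f(z_1)-2(v-w)\zeta-\tfrac52\Phi_1\zeta^2\simeq-f(z_1)-2W_1z_1,
\]
where the last step uses the $L^1$ bounds for $Q$ and $\Phi_1$.

Next let $\widetilde W=\mathcal T^{-1}(W)=W+O(|W|^2)$. Since $|W|^3$ and $|W||h|$ are negligible, (\ref{poinc}) and (\ref{Weq}) give $\widetilde W'\simeq\bff(\widetilde W)+(0,h)$. Finally,
\[
\bff(z+\widetilde W)=\bff(z)+\bff(\widetilde W)-(0,2\widetilde W_1z_1),
\]
so $X=z+\widetilde W$ has the required properties.
\end{proof}

\begin{lemma}\label{last}
Assume (H). On $J_n$ we have
\[
\|v\|_\infty+\|v_t\|_\infty=o(1),\qquad\|F\|_\infty\la\eps,\qquad\|F(0,\cdot)-h_n\|_{L^2(J_n)}\la\eta\eps.
\]
\end{lemma}
\begin{proof}
The first bound follows from (\ref{vt}) and (\ref{vb}). Since $f(u)-f(v)$ is bounded and supported in $I$, we have $F=Bf(v)+O(\delta)$. Together with $\|v\|\la\eps$, this gives the second bound.

For the third, write
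\[
F=B\cL Y^{\rm in}+B\cL(Y-Y^{\rm in})+BQ+Bg(v)+O(\delta).
\]
At $x=0$ the first term is $V+V''=h$, which equals $h_n+O(a_0^k)$ on $J_n$. The second, third and last terms are $\la\eta\eps$ in $L^2(J_n)$, by (\ref{smooth}), Lemma \ref{field} and (\ref{par2}). Finally, $2p\ge r$, so (\ref{str}) and Lemma \ref{field} give
\[
\sup_x\|g(v)(x,\cdot)\|_{L^2}\lesssim\|\cL Y\|_{L^{2p}_tL^\infty_x}^p+\sup_x\|Q(x,\cdot)\|_{L^2}\la\eps_n^2+\eta^2\eps\lesssim\eta^2\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{close}
There are $R$ and $C_2$ with the following property, for small $a_*$ and large $n$. If the data generated by a control do not belong to $\cB$, then (H) holds on $[0,t_{n+1}]$, with $|u|\le R$ and $|u_t|\le2R^p$.
\end{lemma}
\begin{proof}
Near the origin, $\alpha$ is comparable to $|X|$ within a factor $2$, has Lipschitz constant at most $2$, and is conserved by $\bff$. Lemma \ref{red} and (\ref{hsize}) give
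\[
\alpha(\zeta,\zeta_t)\le2a_0+2C_1a_j+o(a_j)\quad\text{on }I\times J_j,\quad j<n.
\]
This improves (H) on these intervals if $C_2=8(1+C_1)$ and $C_2a_*$ is small.

For the last stage we need an observation when $p=2$. If $y''+y+y^2$ is bounded by $1$ in modulus on $[t-2,t]$, then $y(t),y'(t)\le C_3$ for an absolute constant $C_3\ge1$. To see this, multiply by $\vartheta^4$, where the smooth cutoff $\vartheta$ vanishes near $t-1$ and equals $1$ near $t$. Integration by parts gives
\[
y'(t)+\int\vartheta^4y^2\le C+C\int\vartheta^2|y|.
\]
Thus $y'\le C$ at $t$, and likewise on $[t-1,t]$. A cutoff vanishing near both endpoints gives $\int\vartheta^4y^2\le C$. So $y\le C$ somewhere in $[t-1,t]$, and the observation follows.

Take $R=400C_3$. On $J_n$, as long as (H) holds and $|u|\le R$, we have $|u_{tt}|\le R+R^p+1$ and hence $|u_t|\le2R^p$. With Lemma \ref{last}, this improves (H). Suppose that $\|u\|_\infty$ reaches $R$ at a first time. At that time $m=R$, by the observation if $p=2$, and $m'\ge0$ by semiconvexity. Outside $I$ we have $u=v$. Lemma \ref{last} and the observation show that $(\mathrm C_{1/400})$ holds with $E=I$, contrary to the assumption.
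\end{proof}

\section{Blow-up in Finite Time}
\noindent
We use the continuation principle of Leray--Schauder and Browder.

\begin{lemma}\label{browder}\cite{LS,Br}
Let $\mathcal C$ be a nonempty closed convex subset of a Banach space, and let $\Psi:[0,1]\times\mathcal C\to\mathcal C$ be continuous with relatively compact range. Then $\{(\lambda,z):\Psi(\lambda,z)=z\}$ has a connected subset which meets both $\lambda=0$ and $\lambda=1$.
\end{lemma}

\begin{theorem}\label{smallblow}
If $1/2<s<s_p$, then $\cB$ contains data of arbitrarily small $\cX_2^s$ norm.
\end{theorem}
\begin{proof}
Suppose not. By (\ref{small}), Lemma \ref{close} then applies to every control when $n$ is large. Let $0\le\chi_0\le1$ be smooth, supported in $[\frac12,4]$ and equal to $1$ on $[\frac34,3]$. To a control we assign the new functions
\begin{equation}
G_j^{\rm new}=\frac{\zeta_t}{a_j}\,\chi_0\Big(\frac{\alpha(\zeta,\zeta_t)}{a_j}\Big)\Big|_{x=0}\quad(j<n),\qquad G_n^{\rm new}=u_t(0,\cdot).\label{fb}
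\end{equation}
They obey the bounds required of a control and depend continuously on the control. For fixed $n$ they are uniformly Lipschitz in $t$. Lemma \ref{browder} gives a connected set of fixed points joining $\lambda=0$ to $\lambda=1$. Steps 1--3 apply to every fixed point.

\medskip\noindent\emph{Step 1: growth to amplitude $a_*$.}
We show by induction that $\alpha(\zeta,\zeta_t)(0,t_j)\ge0.9a_j$ for $j\le n$. This holds for $j=0$. Let $j<n$, and let $X$ be the curve of Lemma \ref{red} at $x=0$.

Fix $M$. On a window $|t'-t|\le MN_j^2$ inside $J_j$, the total force on $X$ has $L^1$ norm $o(a_j)$. The remainder in (\ref{poinc}) has Lipschitz constant $O(N_j^{-2})$ in the region visited. By Gronwall's lemma, $X$ stays on this window within $o(a_j)$ of the unforced orbit through $X(t)$.

Along that orbit the factor $\chi_0$ in (\ref{fb}) is constant. If it is nonzero, then $X_2/a_j$ is a sinusoid fixed by $\Pi_j$, up to a uniform error $O(a_j)$. This last fact holds on one period by linearization, and everywhere by periodicity. Hence
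\[
|\Pi_j(1_{J_j'}G_j)-G_j|\le C(a_*+M^{-1})+o(1)
\]
at points of $J_j'$ whose distance from its endpoints exceeds $MN_j^2$. The other points contribute $O(MN_j^2)=o(T_j)$ to the $L^1$ norm of $(\Pi_j-1)(1_{J'_j}G_j)$. Taking $M=1/a_*$, we get
\[
\|h-100a_jT_j^{-1}1_{J_j'}G_j\|_{L^1(J_j)}\le(Ca_*+o(1))a_j,
\]
with $C$ independent of $a_*$. Since $|X|\le2C_2a_j$, we can fix $a_*$ so small that, for $t<t'$ in $J_j$,
\[
\Big|e(X(t'))-e(X(t))-\frac{100}{T_j}\int_{[t,t']\cap J_j'}\chi_0\Big(\frac{\alpha(X)}{a_j}\Big)X_2^2\Big|\le\frac{a_j^2}{100}.
\]
Thus $\alpha(X)^2$ never drops by more than $a_j^2/50$, and $\alpha(X)\ge0.8a_j$ on $J_j$.

If $\alpha(X)\le3a_j$ throughout $J_j$, then $\chi_0=1$. By the comparison with unforced orbits, the mean of $X_2^2$ over $J_j'$ is then at least $a_j^2/4$. The energy would increase by more than $8a_j^2$, which is impossible. So $\alpha(X)$ exceeds $3a_j$ at some time and is at least $2.9a_j$ at $t_{j+1}$. This completes the induction.

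Let $\Theta(t)$ be the continuous argument of $(\zeta-i\zeta_t)(0,t)$ with $\Theta(0)=0$. By (\ref{poinc}), Lemma \ref{red} and the lower bound on $\alpha$, its increment over $J_j$ is $T_j+O(1+T_jN_j^{-2})=T_j+O(\eps^{-2})$. Hence
\begin{equation}
\Theta(t_n)=t_n+o(S).\label{wind}
\end{equation}

\medskip\noindent\emph{Step 2: approach to the separatrix.}
On $J_n$ let $X=(u,u_t)(0,\cdot)$ and $e(t)=e(X(t))$. Then $X=(\zeta,\zeta_t)(0,\cdot)+o(1)$, $G_n=X_2$ and $e'=F(0,\cdot)X_2$. For every interval $J$, the $L^1$ norm of $\Pi(1_JG_n)-1_J\Pi G_n$ is bounded by a constant. Using the symmetry of $\Pi$ and Lemma \ref{last}, we obtain for $t<t'$ in $J_n$
\begin{equation}\label{en}
\begin{aligned}
e(t')-e(t)\ge{}&\int_t^{t'}A_\lambda(\Pi G_n)^2d\tau+n^4\eps\int_t^{t'}k_*(\tau-t_*)X_2\,d\tau\\
&-Cn^3\eps-n^{-2}\eps(t'-t)^{1/2}.
\end{aligned}
\end{equation}
In particular $e(t')\ge e(t)-o(1)$. Thus $e\ge a_*^2/4$, the curve $X$ stays away from the origin, and $\Theta$ is defined on all of $J_n$.

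Let $\cW_\eps=\cW\cap\{e\le e_*-\eps\}$. We claim that
\begin{equation}
\int_t^{t'}(\Pi G_n)^2d\tau\ge c\,\frac{t'-t}n-C\quad\text{if }X\in\cW_\eps\text{ on }[t,t']\subset[\tau_\lambda,t_*].\label{gain}
\end{equation}
Indeed, in a small fixed neighbourhood of a saddle point, the distance $z=1-|X_1|$ satisfies $z\ge c\sqrt\eps$. Since $|F|\la\eps$, it also satisfies $z''\ge cz$. A visit to this neighbourhood therefore lasts at most $C\log(1/\eps)\le Cn$. The points of $\overline\cW$ with $\alpha\ge a_*/2$ outside these neighbourhoods form a compact set. By Lemma \ref{filter}, continuous dependence and the integrability of the kernel of $\Pi$, there are $M_0,c>0$ such that $\int_{\tau-M_0}^{\tau+M_0}(\Pi G_n)^2\ge c$ whenever $\tau\in[\tau_\lambda,t_*]$, $X(\tau)$ lies in this set, and $n$ is large. This proves (\ref{gain}).

If $X$ remained in $\cW_\eps$ on $[\tau_\lambda,\tau_\lambda+S/n]$, then (\ref{en}) and (\ref{gain}) would give an energy gain of at least $cn\eps S^{1/2}-o(1)=cn^2-o(1)$, which is impossible. Hence
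\begin{equation}
X\notin\cW_\eps\ \text{ at some time in }[\tau_\lambda,\tau_\lambda+S/n].\label{exit}
\end{equation}
Since $X(t_n)\in\cW_\eps$, it follows that $e\ge e_*-o(1)$ on $[\tau_\lambda+S/n,t_{n+1}]$.

\medskip\noindent\emph{Step 3: the number of turns.}
On $J_n$, the argument of $X_1-iX_2$ differs from $\Theta$ by $o(1)$. Its derivative is bounded, and equals $1$ when $X_1=0$. In particular, it can never decrease by more than $\pi$.

Let $\lambda=1$. Lemma \ref{last} gives $\int_{t_n}^{t_n+S}|F(0,t)|\,dt=o(1)$. The amplitude thus stays below $3C_2a_*$ on this interval, and the angular velocity is at least $3/4$. By (\ref{wind}),
\[
\Theta(t_*)\ge t_n+S/2.
\]

Let $\lambda=0$, and put $\Sigma=\{X_1=0,\ X_2<0\}$. An unforced orbit which starts on $\Sigma$ with energy at least $e_*$ never returns to $\Sigma$. By Step 2 and continuous dependence, the time between successive passages through $\Sigma$ after $\tau_0+S/n$ tends to infinity with $n$, uniformly. Since $\tau_0+S/n=t_n+o(S)$, we get
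\[
\Theta(t_*)\le t_n+o(S).
\]

\medskip\noindent\emph{Step 4: crossing the separatrix.}
The number $\Theta(t_*)$ is continuous on our connected set of fixed points, and by Step 3 it varies by more than $2\pi$. For each large $n$ we may therefore choose a fixed point with $(\zeta,\zeta_t)(0,t_*)\in\Sigma$.

Any limit of $X(t_*+\cdot)$ as $n\to\infty$ is a bounded unforced orbit which starts on $\Sigma$ with energy at least $e_*$. It must be $(y_*,y_*')$, so we have locally uniform convergence to this orbit. Put $c_*=\int k_*y_*'=\|\Pi y_*'\|_{L^2}^2>0$. Choose $M$ with $2R^p\int_{|t|>M}|k_*|\le c_*/10$. We claim that
\begin{equation}
e(t_*-M)\ge e_*-\tfrac1{10}c_*n^4\eps-Cn^3\eps.\label{def}
\end{equation}
Since $|X_1(t_*-M)|<1$, this is clear if $X(t_*-M)\notin\cW_\eps$. Otherwise let $[t,t_*-M]$ be the maximal interval ending at $t_*-M$ on which $X\in\cW_\eps$, and let $\Delta$ be its length. By (\ref{exit}), $t\ge\tau_\lambda$ and $e(t)=e_*-\eps$. By (\ref{gain}), the first integral in (\ref{en}) is at least
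\[
cn^2\eps\Delta\jb{\Delta+M}^{-1/2}-Cn^3\eps\ \ge\ n^{-2}\eps\Delta^{1/2}-C'n^3\eps.
\]
The next term in (\ref{en}) is at least $-c_*n^4\eps/10$. This proves (\ref{def}).

For $t_*+M\le t\le t_*+n^2$ we have
\[
\int_{t_*-M}^tk_*(\tau-t_*)X_2\,d\tau\ge\tfrac8{10}c_*-o(1).
\]
So (\ref{en}) and (\ref{def}) give $e(t)\ge e_*+\eps$ on this interval. At $t_*+M$ both $X_1$ and $X_2$ are negative. While $-R\le X_1\le0$, we have
\[
X_2^2\ge2\big(\eps+e_*-U(X_1)\big)\ge c\big(\eps+(X_1+1)^2\big).
\]
Hence $X_1$ keeps decreasing and passes $-R$ within a time $O(\log(1/\eps))=O(n)$. This happens before $t_*+n^2$ and contradicts $|u|\le R$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume that $g(u)=u^2$ and $\frac12<s<\frac32$, or that $g(u)=-|u|^{p-1}u$, $p\ge3$, and $\frac12<s<\frac12+\frac2{p-1}$. Let $k\in\{0,1,2\}$. Then there is an open dense subset of $\cX_k^s$ on which every solution of (\ref{eq})--(\ref{ini}) blows up in finite time.

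In particular, there are $\varphi_0,\psi_0\in C_c^\infty(\R)$, with $\|\varphi_0\|_{s+1}+\|\psi_0\|_{s+2}$ arbitrarily small, such that the solution with data $(\varphi_0',\psi_0'')$ blows up. The energy of these data is positive and arbitrarily small.
\end{theorem}
\begin{proof}
Let $\mathcal O$ be the interior in $\cX_k^s$ of the set of blow-up data, and consider an open ball. If the ball contains no data with a global solution, it lies in $\mathcal O$. Otherwise let $d$ be such data. By Theorem \ref{smallblow} there is $\tilde d\in\cB$ so small that the ball contains $d+\tilde d(\cdot-x_0)$ for every $x_0$. For large $x_0$ this point belongs to $\mathcal O$, by Lemma \ref{stable} and the embedding $\cX_k^s\subset C_0\times C_0$. Thus $\mathcal O$ is dense.

The pairs $(\varphi_0',\psi_0'')$ with $\varphi_0,\psi_0\in C_c^\infty$ are dense in $\cX_2^s$, which gives the second assertion. The last one holds because $2|G(\varphi)|\le\varphi^2/2$ when $\|\varphi\|_\infty$ is small.
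\end{proof}

\begin{remark}
By Theorem \ref{main}, every global solution is unstable by blow-up in these spaces. For $g(u)=u^2$ this applies in $\cX_1^s$, $1/2<s<3/2$, to all the solitary waves
\[
u=\tfrac32(c^2-1)\operatorname{sech}^2\Big(\frac{\sqrt{c^2-1}}{2c}(x-ct)\Big),\qquad|c|>1.
\]
The perturbation is located far from the wave, so there is no conflict with convective stability \cite{PW}.
\end{remark}

\begin{remark}
For $p\ge5$ and $s>1/2$, Theorems \ref{global} and \ref{main} show that all sufficiently small data in $\cX_2^s$ have global solutions if and only if $s\ge s_p$. For $p=2$ and $3\le p<5$, we do not know whether small data are global when $s\ge s_p$.
\end{remark}

\end{document}
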